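# Sutherland models for all finite symmetry groups of a torus: classification, exact spectra and elliptic extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crampé and Young constructed commuting Dunkl operators for the wreath products $\mathrm{Dih}_m\wr S_N$. We extend their theorem to every finite group of isometries of a torus, and prove a converse. We then solve the spin Sutherland models and their frozen chains for every root system and every finite-dimensional unitary representation of its affine Weyl group. Finally, we construct elliptic versions, and show that the exceptional complex reflection groups other than Weyl groups have no trigonometric model of this kind.

## 1. Previous results

**Dunkl operators.** Commuting trigonometric Dunkl operators are due to Cherednik [C] for Weyl groups, to Dunkl and Opdam [DO] for $G(m,1,N)$, and to Crampé and Young [CY, Theorem 6.1] for $\mathrm{Dih}_m\wr S_N$. The paper [CY] asks for the eigenstates, for a reduction to standard models, for elliptic versions, and about exceptional groups. It also finds no equilibrium for its dihedral chains when $m$ is even.

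The closest later work is that of Sahi, Stokman and Venkateswaran [SSV] on quasi-polynomial representations of double affine Hecke algebras. Formula (8) below is a differential counterpart of their truncated $q$-difference operators. We do not use their results.

**Spectra.** The twisted dynamical model of type $A$ was solved by Polychronakos (see [P]). Haldane–Shastry spectra are known in type $A$ [BGHP]. They are also known in types $BC$, $B$ and $D$, with the same spin reversal at both ends (see [BPS], [CFGR] and the references there). Twisted type $A$ chains are treated in [FK] and, in 2026, in [KL]. Untwisted chains for arbitrary root systems are known to have commuting charges [Ch]. I know of no formula for their spectra in general.

**Elliptic systems.** Etingof, Felder, Ma and Veselov [EFMV] proved integrability for complex reflection groups acting on a complex torus and fixing its origin. Polychronakos [P] introduced classical twisted elliptic models of type $A$ and left their quantization open.

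To my knowledge, the following results are new:

- the necessary and sufficient condition of Theorem 1, which covers all finite groups and enlarges even the dihedral family of [CY];
- the complete spectra of Theorems 2 and 3, outside the cases just listed;
- the elliptic systems of Theorem 5, for groups containing translations.

## 2. Results

### Dunkl operators

Let $V$ be a Euclidean space of dimension $N$, let $L\subset V$ be a lattice, and put $T=V/2\pi L$. Write $e^\lambda(x)=e^{i(\lambda,x)}$ and $\beta^\vee=2\beta/|\beta|^2$. Fix a generic $\eta\in V$.

A *hypertorus* is a coset of a connected subtorus of codimension one. It has a unique equation $q_H=1$, where $q_H$ is a constant multiple of $e^{\alpha_H}$, the vector $\alpha_H\in L^*$ is primitive, and $(\alpha_H,\eta)>0$. Call $H$ a *mirror* if the orthogonal reflection $s_H$ in $H$ is well defined on $T$.

For a finitely supported complex function $k$ on mirrors, define
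$$D_\xi=-i\partial_\xi-\sum_H k_H\,\frac{(\alpha_H,\xi)}{1-q_H^{-1}}\,s_H,\qquad \xi\in V.\tag{1}$$
Call $k$ *closed* if $k_{s_JH}=k_H$ for all $H,J$ in its support.

**Theorem 1.**

(a) If $k$ is closed, the $D_\xi$ commute.

(b) Conversely, suppose that the $D_\xi$ commute, and that each mirror in the support is oblique (neither parallel nor orthogonal) to another one in the support. Then $k$ is closed.

(c) Let $G$ be any finite group of isometries of $T$, and let $k$ be any $G$-invariant function on the mirrors $H$ with $s_H\in G$. Then the $D_\xi$ commute with one another and with the translations in $G$, and they satisfy the degenerate Hecke relations (7). If a polynomial $p$ is invariant under the linear parts of $G$, then $p(D)$ commutes with $G$. This gives $N$ algebraically independent commuting integrals of
$$\mathcal H=\sum_jD_{e_j}^2=-\Delta+\sum_H\frac{|\alpha_H|^2}{|1-q_H|^2}\,k_H(k_H-s_H),\tag{2}$$
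where $(e_j)$ is an orthonormal basis.

**The dihedral case.** Let $G=\mathrm{Dih}_m\wr S_N$, $q_j=e^{ix_j}$ and $0<\eta_1<\dots<\eta_N$. There are three couplings:

- $k_0$ on the components of $q_j^m=1$;
- $k_1$ on the components of $q_j^m=-1$;
- $k_2$ on the components of $(q_jq_l^{\pm1})^m=1$.

In the notation of [CY], the two-body part of (1) is theirs, with $k_2=-\lambda$. The one-body part of $D_{e_j}$ is
$$-\sum_{l=0}^{2m-1}k_{l\bmod 2}\,\frac{\zeta^lq_j}{\zeta^lq_j-1}\,\mathscr Q_j^{\,l}\mathscr K_j,\qquad\zeta=e^{\pi i/m}.$$
Their operators have $(k_0,k_1)=(-\gamma,-\beta)$ for odd $m$. For even $m$ their parameter $\rho$ cancels, and $(k_0,k_1)=(-\mu,0)$. Thus Theorem 1 contains their theorem and adds a coupling when $m$ is even.

### Spin models and chains

As explained in §3.1, the mirrors of a closed $k$ lift to those of an affine Weyl group. So let $R$ be a reduced crystallographic root system, with Weyl group $W$, and put $\Gamma=W\ltimes2\pi\mathbb ZR^\vee$. We assume here that $R$ spans $V$, which only removes free directions.

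The mirrors $H\subset V$ are the hyperplanes $(\alpha,x)=2\pi n$. Let $d_H(x)$ be the distance from $x$ to $H$. Let $k>0$ be a $\Gamma$-invariant function on mirrors, with values $k_\alpha^0$ for even $n$ and $k_\alpha^1$ for odd $n$. Put
$$\rho=\tfrac14\sum_{\alpha\in R_+}(k^0_\alpha+k^1_\alpha)\alpha .$$
This vector is strictly dominant.

Let $\alpha_i$ be the simple roots and $\omega_i$ the fundamental weights, and write $\lambda_i=(\lambda,\alpha_i^\vee)$. A vector $\lambda\in V$ is *dominant* if all $\lambda_i\ge0$; it need not be integral. We write $W_\lambda$ for its stabilizer, and $W_S$ for the subgroup generated by the $s_{\alpha_i}$ with $i\in S$.

Let $U$ be any finite-dimensional unitary representation of $\Gamma$. Its image may be infinite, so irrational twists are allowed. Let $U_\lambda\subset U$ be the subspace on which each translation $v\in\Gamma$ acts by $e^{i(\lambda,v)}$. On an open alcove $\mathcal A$, consider
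$$\mathcal H_U=-\Delta+\sum_{H\subset V}\frac{k_H\,(k_H-U(s_H))}{d_H(x)^2}.$$

**Theorem 2.** The operator $\mathcal H_U$ belongs to a commutative algebra of matrix differential operators $\mathcal H_p$, indexed by $p\in S(V)^W$, with leading terms $p(-i\partial)$. It is essentially self-adjoint in $L^2(\mathcal A,U)$ on the domain $\delta M$ of §4. There is a complete set of joint eigenfunctions. The joint eigenvalues are $p(\lambda+\rho)$ with $\lambda$ dominant, and their multiplicities are $\dim U_\lambda^{W_\lambda}$.

**Theorem 3.** The classical potential $\sum_Hk_H^2/d_H^2$ has a unique minimum $x_*\in\mathcal A$. The frozen chain
$$\mathsf h=\sum_{H\subset V}k_H\,\frac{1-U(s_H)}{d_H(x_*)^2}$$
has the form
$$\mathsf h=\sum_{i=1}^N\varepsilon_i\,\mathsf n_i,\qquad\varepsilon_i=2(\omega_i,\rho),$$
where the $\mathsf n_i$ are commuting diagonalizable operators obtained by freezing the $\mathcal H_p$.

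Their joint eigenvalues $(\lambda_1,\dots,\lambda_N)$ lie in $[0,1]^N$. For a point of this cube, put $\lambda=\sum\lambda_i\omega_i$, $I=\{i:\lambda_i=0\}$ and $J=\{i:\lambda_i=1\}$. Its multiplicity is
$$\sum_{S\subset J}(-1)^{|S|}\dim U_\lambda^{W_{I\cup S}}.\tag{3}$$

The proof is exact and constructs the eigenvectors.

For example, take $U=\mathbb CW$, with translations acting trivially. The spectrum is then the multiset of sums $\sum_{i\in\mathrm{Des}(w)}\varepsilon_i$ over descent sets, for $w\in W$. For $E_8$, with $|\alpha|^2=2$ and $k=1$, the $\varepsilon_i$ are $92,136,182,270,220,168,114,58$.

For the dihedral chains take $U=(\mathbb C^n)^{\otimes N}$, with $S_N$ permuting the factors. Let the reflections in $x_j=0$ and $x_j=\pi/m$ act on the $j$-th factor by arbitrary unitary involutions $K_0$ and $K_1$, which need not commute. The chains of [CY] have $(K_1K_0)^m=1$.

Write the eigenvalues of $K_1K_0$ as $e^{2\pi i\theta_a}$, with $0\le\theta_1\le\dots\le\theta_n\le1$. On the eigenspace for the eigenvalue $1$, take $\theta=0$ where $K_0=1$ and $\theta=1$ where $K_0=-1$.

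**Corollary 4.** For every $m$ and all $k_0,k_1,k_2>0$, the numbers $\cos(mx_{*j})$ are the zeros of the Jacobi polynomial $P_N^{(k_0/k_2-1,\,k_1/k_2-1)}$. The eigenvalues of $\mathsf h$, with multiplicity, are
$$m^2\sum_{j=1}^N\bigl(2k_2(N-j)+k_0+k_1\bigr)\theta_{a_j}+m^2\sum_{j:\,a_j<a_{j+1}}j\bigl(k_2(2N-1-j)+k_0+k_1\bigr),$$
where $a$ runs over $\{1,\dots,n\}^N$.

The four Chebyshev cases $k_0/k_2,\,k_1/k_2\in\{\frac12,\frac32\}$ give equidistant sites. So the new coupling supplies the equidistant chains for even $m$ that are missing from [CY].

### Elliptic models and exceptional groups

**Theorem 5.** Let a finite complex reflection group $W\subset U(N)$ act on a complex torus $X=\mathbb C^N/\Lambda_0$. Let $A\subset X$ be any finite $W$-stable subgroup, and put $G=A\rtimes W$. Let $c$ be a $G$-invariant function on pairs $(H,\sigma)$, where $1\ne\sigma\in G$ fixes the complex hypertorus $H$ pointwise.

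Then the regularized invariants of the elliptic Dunkl operators with couplings $c$, defined in §6, have limits $L_p$ for $p\in S(\mathbb C^N)^W$. These are commuting, $G$-invariant differential-reflection operators on $X$, with leading terms $p(\partial)$.

If $W$ is real and $c=-k$, they commute with
$$\mathcal H^{\rm ell}=\Delta-\sum_Hk_H\,\wp_H\,(k_H-s_H).$$
Here $\wp_H(x)=\wp((n_H,x-x_H))$, where $n_H$ is the real unit normal, $x_H\in H$, and $\wp$ has period lattice $(n_H,\Lambda_0)$.

For an elliptic curve $E$ and a finite subgroup $A_1\subset E$, the group $(A_1\rtimes\{\pm1\})\wr S_N$ gives an elliptic version of the dihedral model, with five couplings. Theorem 5 also applies to the crystallographic exceptional groups. In the trigonometric setting the situation is different.

**Proposition 6.** An exceptional complex reflection group of rank $N$ acts faithfully by algebraic automorphisms on the variety $(\mathbb C^*)^N$ only if it is the Weyl group of $F_4$, $E_6$, $E_7$ or $E_8$.

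## 3. Proof of Theorem 1

### 3.1 Root data

Let $k$ be closed, and lift its support to $V$. We obtain a locally finite arrangement that is stable under its own reflections and contains infinitely many parallels to each member. The linear parts of these reflections lie in the finite group $O(L)$.

By [B, V.3 and VI.2.5], after moving the origin, the arrangement is $\{(\alpha,x)\in2\pi\mathbb Z\}_{\alpha\in R}$ for a reduced root system $R$. Its reflections generate $\Gamma=W\ltimes2\pi\mathbb ZR^\vee$. In this section $R$ need not span $V$.

Invariance under $\Gamma$ shows that the value of $k$ on $(\alpha,x)=2\pi n$ depends only on $\alpha$ and the parity of $n$. It also shows that $k^0_\alpha=k^1_\alpha$ unless $(\alpha,R^\vee)\subset2\mathbb Z$. Hence
$$\Sigma=R\cup\{\alpha/2:k^0_\alpha\ne k^1_\alpha\}$$
is a root system, possibly non-reduced. Its positive roots are chosen by $\eta$.

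Put $\kappa_\alpha=k^1_\alpha$ and $\kappa_{\alpha/2}=k^0_\alpha-k^1_\alpha$, and let $\kappa$ vanish outside $\Sigma$. Then $k_H$ is the sum of the $\kappa_\beta$ over those $\beta>0$ with $e^\beta|_H=1$. Also $\rho=\frac12\sum_{\beta>0}\kappa_\beta\beta$. Periodicity of $k$ under $2\pi L$ gives $\Sigma\subset L^*$.

Write $\lambda_\beta=(\lambda,\beta^\vee)$ and $P=\{\lambda:\lambda_\alpha\in\mathbb Z\text{ for all }\alpha\in R\}$. Let $\mathcal F_0$ be the space of $2\pi\mathbb ZR^\vee$-periodic smooth functions on the complement of the mirrors. Put
$$\mathcal F_\nu=e^\nu\mathcal F_0,\qquad \mathcal F=\bigoplus_{\nu\in V/P}\mathcal F_\nu .$$
On $\mathcal F_\nu$, define
$$D_\xi=-i\partial_\xi-\sum_{\beta>0}\kappa_\beta(\beta,\xi)\,\frac{e^{(\nu_\beta-\lceil\nu_\beta\rceil)\beta}}{1-e^{-\beta}}\,s_\beta .\tag{4}$$
This depends only on the class of $\nu$, and it preserves $\mathcal F_\nu$.

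*Formula (4) extends (1).* Write $\beta=m\gamma$ with $\gamma\in L^*$ primitive. Since $s_\gamma$ preserves $L^*$, we have $\gamma^\vee\in L$. So $2\pi\mathbb ZR^\vee$ acts on $T$ through a finite group. Every smooth function on the complement of the mirrors in $T$ is therefore a finite sum of functions $e^\nu f$, with $\nu\in L^*$ and $f\in\mathcal F_0$.

The $m$ components $H$ of $\{e^\beta=1\}$ have $q_H=\zeta e^\gamma$ with $\zeta^m=1$. For them,
$$s_H(e^\nu f)=q_H^{-r}e^\nu s_\beta f,\qquad r=m\nu_\beta\in\mathbb Z .$$
Summing a geometric series gives
$$\sum_{\zeta^m=1}\frac{(\zeta q)^{-r}}{1-(\zeta q)^{-1}}=m\,\frac{q^{-m\lceil r/m\rceil}}{1-q^{-m}} .$$
With $q=e^\gamma$, this turns (1) into (4).

### 3.2 Reduction to Cherednik operators

We use the following known facts ([C], [O]; see [Sc] for the sum of squares). They are stated here after conjugation by the weight $\delta$ of §4. For any positive system $\Sigma'_+$, the operators
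$$D'_\xi=-i\partial_\xi-\sum_{\beta\in\Sigma'_+}\kappa_\beta\frac{(\beta,\xi)}{1-e^{-\beta}}s_\beta$$
commute, and
$$\sum_jD_{e_j}'^{\,2}=-\Delta+\sum_{\beta\in\Sigma'_+}\frac{|\beta|^2\kappa_\beta(\kappa_\beta+2\kappa_{2\beta}-s_\beta)}{4\sin^2((\beta,x)/2)}.\tag{5}$$

The next lemma generalizes the parity-type reduction of [DO].

**Lemma 7.** Each class in $V/P$ has a representative $\nu$ and a positive system $\Sigma'_+$ such that $-1\le\nu_\beta\le0$ for $\beta\in\Sigma'_+$, and
$$e^{-\nu}D_\xi e^\nu=(\nu,\xi)+D'_\xi\quad\text{on }\mathcal F_0 .$$

*Proof.* Start with any representative, and put $\nu'=\nu-t\eta$ for small $t>0$. For $\beta>0$ we then have $\nu'_\beta\notin\mathbb Z$ and $\lceil\nu'_\beta\rceil=\lceil\nu_\beta\rceil$.

Shift both vectors by an element of $\mathbb Z\Sigma\subset P$ that minimizes $|\nu'|$. The inequalities $|\nu'\pm\beta|\ge|\nu'|$ give $0<|\nu'_\beta|<1$.

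Put $\Sigma'_+=\{\beta:\nu'_\beta<0\}$. For $\beta>0$, the number $\lceil\nu_\beta\rceil$ is $0$ if $\beta\in\Sigma'_+$, and $1$ otherwise. Both claims now follow from (4) and the identity $e^{-\beta}/(1-e^{-\beta})=-1/(1-e^\beta)$. ∎

The lemma proves (a), on all of $\mathcal F$.

### 3.3 Proof of (c)

For $-1\le t\le0$,
$$\sum_{n\in\mathbb Z}\frac{e^{-it(a-2\pi n)}}{(a-2\pi n)^2}=\frac1{4\sin^2(a/2)}+\frac t{1-e^{-ia}} .$$
To check this, multiply the right side by $e^{ita}$ and compute its Fourier coefficients in $t$.

Put $a=(\beta,x)$. For the mirror $a=2\pi n$ we have $d_H^2=(a-2\pi n)^2/|\beta|^2$, and
$$e^{-\nu}s_He^\nu=e^{-i\nu_\beta(a-2\pi n)}s_\beta\quad\text{on }\mathcal F_0 .$$
By Lemma 7, $e^{-\nu}\sum_j D_{e_j}^2e^\nu=|\nu|^2+2D'_\nu+\sum_j D_{e_j}'^{\,2}$. In this operator the coefficient of $s_\beta$ contributed by $\beta\in\Sigma'_+$ is
$$-\kappa_\beta|\beta|^2\Bigl(\frac1{4\sin^2(a/2)}+\frac{\nu_\beta}{1-e^{-ia}}\Bigr).$$
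Apply the Fourier identity with $t=\nu_\beta$ to these terms, and with $t=0$ to the scalar terms of (5). The result is
$$\sum_jD_{e_j}^2=-\Delta+\sum_{H\subset V}\frac{k_H(k_H-s_H)}{d_H^2}\quad\text{on }\mathcal F.\tag{6}$$
Summing over the lifts of each mirror of $T$ gives (2).

Write $D^\eta$ to show the dependence on $\eta$. By (4), $wD^\eta_\xi w^{-1}=D^{w\eta}_{w\xi}$ for $w\in W$. Replacing $\beta$ by $-\beta$ in a term of (4) has no effect if $\nu_\beta\notin\mathbb Z$. If $\nu_\beta\in\mathbb Z$, it adds $\kappa_\beta(\beta,\xi)s_\beta$ to $D_\xi$.

Let $\pi_\beta$ be the projection onto the sum of the $\mathcal F_\nu$ with $\nu_\beta\in\mathbb Z$. For a simple root $\alpha$ of $R$ and $s=s_\alpha$, we obtain
$$sD_\xi-D_{s\xi}s=-(\alpha,\xi)c_\alpha,\qquad c_\alpha=\kappa_\alpha\pi_\alpha+\tfrac12\kappa_{\alpha/2}\pi_{\alpha/2}.\tag{7}$$
On $T$, the operator $c_\alpha$ is a linear combination of translations. It commutes with $s$ and with every $D_\xi$. Induction on the degree of $p\in S(V)$ gives
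$$s\,p(D)-(sp)(D)\,s=-c_\alpha\,\frac{p-sp}{\alpha^\vee}(D).$$
So for $W$-invariant $p$, the operator $p(D)$ commutes with $\Gamma$. Since $W$ is transitive on chambers, $p(D^\eta)$ does not depend on $\eta$.

Now let $g\in G$ have linear part $\bar g$. Formula (1) gives $gD^\eta_\xi g^{-1}=D^{\bar g\eta}_{\bar g\xi}$. Hence translations commute with $D_\xi$, and $g\,p(D)g^{-1}=(\bar gp)(D)$ for $W$-invariant $p$. Algebraic independence follows from the leading terms $p(-i\partial)$.

### 3.4 Proof of (b)

Put $f_H=(1-q_H^{-1})^{-1}$. The terms of $[D_\xi,D_{\xi'}]$ that are linear in $k$ cancel. Distinct isometries are linearly independent over functions, so for each isometry $g$,
$$\sum_{s_{H'}s_{J'}=g}k_{H'}k_{J'}\,f_{H'}\,(f_{J'}\circ s_{H'})\;\alpha_{H'}\wedge\alpha_{J'}=0 .$$

Let $H,J$ in the support be non-parallel. Choose $x_0\in H\cap J$ and take $g=s_Hs_J$. Put $x=x_0+y$ and $\phi_{H'}=d\log(\alpha_{H'},y)$. The part of degree $-2$ in $y$ gives
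$$\sum k_{H'}k_{J'}\,\phi_{H'}\wedge\phi_{s_{H'}J'}=0,$$
where the sum is over mirrors $H',J'$ through $x_0$ with $s_{H'}s_{J'}=g$.

Only two pairs can give a pole along $H$:

- If $H'=H$, then $J'=J$.
- If $s_{H'}J'=H$, then $g=s_Hs_{H'}$, so $(H',J')=(J,s_JH)$.

Since $\phi_{s_HJ}|_H=\phi_J|_H\ne0$, the residue along $H$ gives $k_Hk_J=k_Jk_{s_JH}$. Hence $k_{s_JH}=k_H$.

Now let $H$ and $J$ be parallel. Choose $J_0$ in the support oblique to $J$. By the previous case, $J_1=s_JJ_0$ is in the support, and $s_J=s_{J_1}s_Js_{J_0}$. We have
$$J_0\nparallel H,\qquad J\nparallel s_{J_0}H,\qquad J_1\nparallel s_Js_{J_0}H .$$
Three applications of the previous case give $k_{s_JH}=k_H$. ∎

## 4. Proof of Theorem 2

We use §3 with $L=\mathbb ZR^\vee$. Put
$$\delta=\prod_{\beta>0}|\sin((\beta,x)/2)|^{\kappa_\beta},\qquad Y_\xi=\delta^{-1}D_\xi\delta .$$
The function $\delta$ is $\Gamma$-invariant and vanishes to order $k_H$ on $H$. From (4),
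$$Y_\xi e^\mu=\Bigl[(\mu-\rho,\xi)+\sum_{\beta>0}\kappa_\beta(\beta,\xi)\frac{1-e^{-\lceil\mu_\beta\rceil\beta}}{1-e^{-\beta}}\Bigr]e^\mu .\tag{8}$$
So $Y_\xi$ preserves $\mathcal E=\operatorname{span}\{e^\mu:\mu\in V\}$.

**Triangularity.** Let $\mu^+$ be the dominant element of $W\mu$. Define the *height*
$$h(\mu)=(\mu^+,\rho)=\max_{w\in W}(w\mu,\rho).$$
Since $\rho$ is regular, $\mu^+$ is the only point of $W\mu$ attaining the maximum. Hence a point strictly between two distinct points of $W\mu$ has smaller height than $\mu$.

Every exponent $\mu'\ne\mu$ in (8) is of one of two kinds. Either it lies strictly between $\mu$ and some $s_\beta\mu$, or it equals $s_\beta\mu$ and $(\mu',\eta)>(\mu,\eta)$. Each coset of $P$ has finitely many points of bounded height. So the $Y_\xi$ are triangular and locally finite.

The diagonal coefficient in (8) is $(\tilde\mu,\xi)$, where
$$\tilde\mu=\mu-\rho+\sum_{\beta>0,\ \mu_\beta>0}\kappa_\beta\beta=w(\mu^++\rho).$$
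Here $w$ maps the dominant chamber to the chamber containing $\mu-t\eta$, for small $t>0$. Since $\mu^++\rho$ is regular, the map $\mu\mapsto\tilde\mu$ is injective.

Therefore $\mathcal E$ has a unique unitriangular basis of joint eigenfunctions $E_\mu=e^\mu+\cdots$. By Lemma 7, $e^{-\nu}E_\mu$ is a nonsymmetric Heckman–Opdam polynomial for $\Sigma'_+$. For $p\in S(V)^W$ it follows that
$$p(Y)e^\mu=p(\mu^++\rho)e^\mu+\text{terms of smaller height}.\tag{9}$$

**Spin.** A smooth function $f:\mathcal A\to U$ extends uniquely to the complement of the mirrors by $f(gx)=U(g)f(x)$. On such functions, a coordinate transformation $w$ acts as $U(w)^{-1}$. Likewise, the projection onto $\mathcal F_\nu$ acts as the projection onto $U_\nu$. Since $p(D)$ commutes with $\Gamma$, it acts on these functions as a matrix differential operator $\mathcal H_p$. These operators commute, and by (6) they include $\mathcal H_U$.

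Let $M$ be the space of equivariant elements of $\mathcal E\otimes U$. It is the direct sum, over dominant $\lambda$, of the spaces of functions
$$\sum_{w\in W/W_\lambda}e^{w\lambda}\,U(w)u,\qquad u\in U_\lambda^{W_\lambda}.$$
The span of the $E_\mu$ with $\mu\in W\lambda$ is a joint eigenspace of the $p(Y)$, so it is $\Gamma$-stable. Taking the terms of top height identifies it, as a $\Gamma$-module, with the span of the $e^\mu$ with $\mu\in W\lambda$. This gives the stated eigenvalues and multiplicities on $M$.

**Completeness.** For $x\in\mathcal A$, evaluation at $x$ maps $M$ onto $U$. Indeed, the points $wx$ are distinct modulo $2\pi\mathbb ZR^\vee$. Choose $\varphi\in\mathbb C[P]$ equal to $1$ at $x$ and to $0$ at the other $wx$. For $u\in U_\nu$, the $W$-symmetrization of $\varphi e^\nu u$ lies in $M$ and has value $e^\nu(x)u$ at $x$.

Moreover, $M$ is a module over $\mathbb C[P]^W$, which is dense in $C(\overline{\mathcal A})$ by the Stone–Weierstrass theorem. A function orthogonal to $\delta M$ is thus pointwise orthogonal to $U$ almost everywhere. So $\delta M$ is dense in $L^2(\mathcal A,U)$.

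By (8), $Y_\xi1=-(\rho,\xi)$. Hence (6) becomes
$$\sum_jY_{e_j}^2=-\Delta+B+|\rho|^2,\qquad B=-2\nabla\log\delta\cdot\nabla+\sum_{H\subset V}k_H\frac{1-s_H}{d_H^2}.\tag{10}$$
On $M$, this operator is symmetric for the weight $\delta^2$. For the differential part, integrate by parts: $\delta^2$ vanishes on $\partial\mathcal A$ and has integrable gradient. The matrix part is Hermitian, and its integrals converge because $(1-U(s_H))f$ vanishes on $H$ for $f\in M$.

A symmetric operator whose eigenvectors span a dense subspace is essentially self-adjoint. ∎

## 5. Proofs of Theorem 3 and Corollary 4

Freezing is due to Polychronakos; see [LS] for freezing by evaluation in type $A$. We show that $B$ defines a grading of $M$, and that the spin space $U$ is a graded quotient of $M$.

**Step 1: the equilibrium.** The Hessian of $\log\delta$ is $-\sum_H k_H\,n_H\otimes n_H/d_H^2$, where $n_H$ is a unit normal. It is negative definite. As $\delta$ vanishes on $\partial\mathcal A$, there is a unique critical point $x_*\in\mathcal A$.

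The equation $\mathcal H\delta=|\rho|^2\delta$ and the trace of this Hessian give
$$\sum_Hk_H^2/d_H^2=|\nabla\log\delta|^2+|\rho|^2 .$$
So $x_*$ is the unique minimum of the potential. By (10),
$$(Bf)(x_*)=\mathsf h\,f(x_*)\qquad(f\in M).\tag{11}$$

**Step 2: the grading.** Replace $k$ by $zk$. Then (9) is an identity of polynomials in $z$. For $p=|\cdot|^2$, the coefficient of $z$ gives
$$Be^\mu=2h(\mu)e^\mu+\text{terms of smaller height}.$$
In particular:

$(*)$ If $Bf=2bf$ and all terms of $f$ have height less than $b$, then $f=0$.

Also, there is a unique $F_\mu=e^\mu+(\text{smaller height})$ with $BF_\mu=2h(\mu)F_\mu$. It lies in $e^\mu\mathbb C[P]$, and $wF_\mu=F_{w\mu}$. For dominant $\lambda$ and $u\in U_\lambda^{W_\lambda}$, put
$$F_{\lambda,u}=\sum_{w\in W/W_\lambda}F_{w\lambda}\,U(w)u .$$
For fixed $\lambda$ these functions form a space $M_\lambda\cong U_\lambda^{W_\lambda}$. We have $M=\bigoplus M_\lambda$, and $B$ acts on $M_\lambda$ by $2(\lambda,\rho)$.

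Put $y_i=\sum_{\mu\in W\omega_i}F_\mu$. This scalar function is $\Gamma$-invariant, and $By_i=\varepsilon_iy_i$ with $\varepsilon_i>0$. By (10), $(By_i)(x_*)=0$. Therefore
$$y_i(x_*)=0 .$$

By (10) again, $B(y_if)=(By_i)f+y_iBf$. Moreover $h(\mu+\mu')\le h(\mu)+h(\mu')$, with equality exactly when $\mu$ and $\mu'$ lie in a common closed chamber. So $y_iF_{\lambda,u}$ and $F_{\lambda+\omega_i,u}$ have the same eigenvalue and the same terms of top height. By $(*)$,
$$y_iF_{\lambda,u}=F_{\lambda+\omega_i,u}.$$

Evaluation at $x_*$ therefore induces a surjection
$$M\Big/\sum_iy_iM=\bigoplus_\lambda C_\lambda\longrightarrow U,\qquad C_\lambda=U_\lambda^{W_\lambda}\Big/\sum_{i:\,\lambda_i\ge1}U_\lambda^{W_{\lambda-\omega_i}}.\tag{12}$$
If some $\lambda_i>1$, then $W_{\lambda-\omega_i}=W_\lambda$ and $C_\lambda=0$. Otherwise, with $I,J$ as in the theorem, $U_\lambda$ is a $W_{I\cup J}$-module, and
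$$C_\lambda=U_\lambda^{W_I}\Big/\sum_{j\in J}U_\lambda^{W_{I\cup\{j\}}}.$$

**Step 3: counting.** We need a form of Solomon's descent decomposition [So]: in any complex representation of a finite Coxeter group $W'$, the fixed spaces of the simple reflections generate a distributive lattice.

To prove this, let $d(w)$ be the left descent set of $w\in W'$, and put $b_w=\sum_{v\in W'_{d(w)}}vw$. Since $w$ is the longest element of its coset, the $b_w$ form a basis of $\mathbb CW'$. A simple reflection $s$ fixes the $|W'|/2$ vectors $b_w$ with $s\in d(w)$, so these span its fixed space. The fixed spaces are thus coordinate subspaces. Distributivity passes to direct summands and to direct sums, which proves the claim.

Inclusion–exclusion now shows that $\dim C_\lambda$ is the number (3).

Fix a coset of $P$, and let $Z$ be the set of indices $i$ for which $\lambda_i$ is an integer on this coset. The points of the coset in $[0,1]^N$ correspond to the subsets $J\subset Z$, and they all have the same $U_\lambda$. The sum of (3) over these points is
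$$\sum_{J\subset Z}\sum_{S\subset J}(-1)^{|S|}\dim U_\lambda^{W_{(Z\setminus J)\cup S}}
=\sum_{Z'\subset Z}\dim U_\lambda^{W_{Z'}}\sum_{S\subset Z'}(-1)^{|S|}=\dim U_\lambda .$$
Summing over cosets gives $\sum\dim C_\lambda=\dim U$. Hence **(12) is an isomorphism**.

By (11), $\mathsf h$ acts on the image of $C_\lambda$ by $2(\lambda,\rho)=\sum\varepsilon_i\lambda_i$. This image is spanned by the vectors $F_{\lambda,u}(x_*)$.

**Step 4: the charges.** Let $p\in S(V)^W$ be homogeneous of degree $d$. At coupling $zk$, write
$$p(Y)=z^dB_{p,0}+z^{d-1}B_{p,1}+\cdots .$$
This operator commutes with $zB-\Delta$.

The coefficient of $z^{d+1}$ gives $[B_{p,0},B]=0$. By (9) and $(*)$, $B_{p,0}F_\mu=p(\rho)F_\mu$, so $B_{p,0}$ is a scalar. The coefficient of $z^d$ then gives $[B_{p,1},B]=0$, and the same argument yields
$$B_{p,1}F_\mu=dp_\rho(\mu^+)F_\mu .$$
So $B_{p,1}$ descends through (12) to an operator $\mathsf h_p$ on $U$, characterized by $(B_{p,1}f)(x_*)=\mathsf h_pf(x_*)$. This is the frozen $\mathcal H_p$. It acts on the image of $C_\lambda$ by $dp_\rho(\lambda)$.

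Since $\rho$ is regular, the differentials at $\rho$ of $N$ basic invariants are linearly independent. Suitable linear combinations $\mathsf n_i$ of the corresponding $\mathsf h_p$ therefore act by $\lambda_i$. This proves Theorem 3. ∎

**Proof of Corollary 4.** Here $R=m\{\pm e_j\pm e_l,\pm2e_j\}$, and we may take
$$\omega_j=m(e_1+\dots+e_j),\qquad 2(\rho,e_j)=m\bigl(2k_2(N-j)+k_0+k_1\bigr).$$
In the variables $t_j=\cos mx_j$, the function $\delta$ is a constant multiple of
$$\prod_{j<l}|t_j-t_l|^{k_2}\prod_j(1-t_j)^{k_0/2}(1+t_j)^{k_1/2}.$$
By Stieltjes' theorem [Sz, Theorem 6.7.1], its maximum is at the stated Jacobi zeros.

Formula (3) is equivalent to the identity of formal series
$$\sum_\lambda\dim C_\lambda\,e^\lambda=\prod_j(1-e^{\omega_j})\sum_{\lambda\text{ dominant}}\dim U_\lambda^{W_\lambda}\,e^\lambda .\tag{13}$$
For $N=1$, the exponents in the last sum are $m(\theta_a+r)$, with $1\le a\le n$ and $r\in\mathbb Z_{\ge0}$. For general $N$, the space $U_\lambda^{W_\lambda}$ is a tensor product of symmetric powers of these one-particle spaces. So the sum runs over multisets of $N$ pairs $(a_j,r_j)$.

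Order the pairs so that $a_j+nr_j$ is nonincreasing. Then $\lambda=m\sum(\theta_{a_j}+r_j)e_j$. The conditions on the $r_j$ are that $r_N\ge0$, and that $r_j-r_{j+1}$ is at least $1$ if $a_j<a_{j+1}$ and at least $0$ otherwise.

Summing over the $r_j$ cancels the product in (13). What remains is one exponent for each $a\in\{1,\dots,n\}^N$, namely
$$\lambda=m\sum_j\theta_{a_j}e_j+\sum_{j:\,a_j<a_{j+1}}\omega_j .$$
Its energy $2(\lambda,\rho)$ is the stated one. ∎

## 6. Proof of Theorem 5

We apply the regularization of [EFMV] at every character of $A$, with couplings that depend on the character. The method is theirs, and their Remark 3.8 points to regularity away from the trivial character.

**The Dunkl operators.** Write $A=\Lambda/\Lambda_0$. We regard $c$ as a conjugation-invariant function on the complex reflections $\sigma\in\Lambda\rtimes W$.

For each reflection $s\in W$, choose a linear form $\alpha_s$ defining its fixed hyperplane. If $\sigma$ has linear part $s$, write $\sigma^{-1}x=s^{-1}x+\gamma_\sigma$. Let $a_\sigma=\alpha_s+\text{const}$ vanish on the mirror of $\sigma$.

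Fix a character $\chi$ of $A$. For $\mu\in\mathbb C^N$, define a character of $\Lambda$ by
$$\psi(\gamma)=\chi(\gamma)e^{\langle\mu,\gamma\rangle},$$
where the Hermitian form is linear in $\mu$. Let $f_s$ be the meromorphic function of $\alpha_s(x)$ satisfying
$$f_s(x+\gamma)=\psi(\gamma-s^{-1}\gamma)f_s(x),$$
whose polar parts are $c_\sigma\psi(\gamma_\sigma)/a_\sigma$, for the $\sigma$ with linear part $s$.

This multiplier defines a line bundle of degree zero on the elliptic curve $\mathbb C/\alpha_s(\Lambda)$. Its class $u$ is a nonconstant affine function of $\alpha_s(\mu)$. The class is trivial at $\mu=0$ exactly when $s\chi=\chi$. So $f_s$ exists and is unique for small $\mu$ with $\alpha_s(\mu)\ne0$.

The operators
$$\mathcal D_v=\partial_v+\sum_s\alpha_s(v)f_s\,s$$
act on functions with multiplier $\psi$. They are the elliptic Dunkl operators of $X/A$, up to conjugation by the exponential of a linear form and addition of constants. By [EM] (see also [EFMV, Proposition 2.5]), they commute, and $w\mathcal D_v(\psi)w^{-1}=\mathcal D_{wv}(w\psi)$.

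**The poles in $\mu$.** The function $f_s$ is a finite combination of translates of
$$e^{bz}\,\frac{\vartheta(z+u)}{\vartheta(z)\vartheta(u)},\qquad z=\alpha_s(x),$$
where $\vartheta$ is the odd theta function. The coefficients and $b$ are holomorphic in $\alpha_s(\mu)$.

So $f_s$ is holomorphic at $\mu=0$ unless $s\chi=\chi$. In that case it has at most a simple pole in $\alpha_s(\mu)$. The residue is an entire periodic function of $z$, hence a constant $b_s$.

Let $W_\chi$ be the group generated by the reflections fixing $\chi$. Then
$$\mathcal D_v=\sum_{s\in W_\chi}b_s\frac{\alpha_s(v)}{\alpha_s(\mu)}\,s+\mathcal R_v,$$
where the sum is over reflections and $\mathcal R_v$ is holomorphic at $\mu=0$. By equivariance, $b_s$ is invariant under conjugation by $W_\chi$.

**Regularization.** Consider the classical rational Dunkl operators of $W_\chi$,
$$\xi_v-\sum_{s\in W_\chi}b_s\frac{\alpha_s(v)}{\alpha_s(\mu)}\,s,$$
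in which the momenta $\xi_v$ commute with $\mu$. By [EFMV, Lemma 2.2], an invariant polynomial $p$ in these operators contains no group elements. It is a function $p^b(\xi,\mu)$, polynomial in $\xi$, with leading term $p(\xi)$. The *regularized invariant* is $p^b(\mathcal D,\mu)$.

Let $s^\mu$ denote $s$ acting on the variable $\mu$. By commutativity and equivariance, the substitution $\xi_v\mapsto\mathcal D_v$, $s\mapsto ss^\mu$ is an algebra homomorphism. It sends the classical Dunkl operators to
$$\mathcal R_v+\sum_{s\in W_\chi}b_s\alpha_s(v)\,\frac{1-s^\mu}{\alpha_s(\mu)}\,s .$$
These operators preserve the functions that are holomorphic for $x$ off the mirrors and $\mu$ in a small ball. Hence so does $p^b(\mathcal D,\mu)$.

This last operator involves no $s^\mu$. Apply it to polynomials in $x$ with prescribed jets along a free $W$-orbit. It follows that each of its coefficients is holomorphic at $\mu=0$. Let $L_p(\chi)$ be its value there.

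The $L_p(\chi)$ commute, have leading terms $p(\partial)$, and preserve functions with multiplier $\chi$. They also satisfy $wL_p(\chi)w^{-1}=L_p(w\chi)$. Let $\pi_\chi\in\mathbb CA$ be the projection onto functions with multiplier $\chi$. Then the operators
$$L_p=\sum_\chi L_p(\chi)\pi_\chi$$
commute with one another and with $G$.

**The real case.** Take $\alpha_s=(n_s,\cdot)$ with $n_s$ a real unit vector. Write $a_H,\gamma_H$ for $a_\sigma,\gamma_\sigma$ when $\sigma$ is the reflection in $H$. For $p=\sum\xi_j^2$, the difference $p^b-p$ depends only on $\mu$. We have
$$\sum_j\mathcal D_{e_j}^2=\Delta+\sum_s(\partial_{n_s}f_s)s+\sum_sf_s(x)f_s(sx)+\sum_{s\ne t}(n_s,n_t)f_s(x)f_t(sx)\,st .$$
We compute the poles of the three sums along a mirror $H$ whose reflection has linear part $r$.

- The first sum has polar part $k_H\psi(\gamma_H)a_H^{-2}\,r$. This acts as $k_Ha_H^{-2}s_H$.
- In the second sum, $f_r(x)f_r(rx)=\psi(\gamma_H)^{-2}f_r(x)f_r(s_Hx)$. This is even in $a_H$, with polar part $-k_H^2a_H^{-2}$.
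- In the third sum, the poles come from the pairs $(r,t)$ and $(t,trt)$, which have the same product. Take $n_{trt}=tn_r$. On $H$ we have $f_t(rx)=\psi(t\gamma_H-\gamma_H)f_t(x)$. The two residues are therefore $\mp k_H(n_r,n_t)\psi(t\gamma_H)f_t(x)$, and they cancel.

Let $\mu\to0$. The coefficients of $p^b(\mathcal D,\mu)$ converge locally uniformly off the mirrors, so their polar parts converge too. Thus $L_p-\mathcal H^{\rm ell}$ has order zero and holomorphic coefficients on the compact torus $X$. It therefore lies in $\mathbb CG$. Every $L_{p'}$ commutes with $L_p$ and with $G$, hence with $\mathcal H^{\rm ell}$. ∎

## 7. Proof of Proposition 6

The automorphism group of the variety $(\mathbb C^*)^N$ is $(\mathbb C^*)^N\rtimes GL_N(\mathbb Z)$. So a faithful action gives a homomorphism $G\to GL_N(\mathbb Z)$ with abelian kernel.

Exceptional groups are primitive. An abelian normal subgroup therefore has a single isotypic component in the reflection representation, and so it is central. Hence $G/Z(G)$ is a quotient of a finite subgroup of $GL_N(\mathbb Z)$.

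In rank 2, $G/Z(G)$ is tetrahedral, octahedral or icosahedral. Finite subgroups of $GL_2(\mathbb Z)$ are cyclic or dihedral, so this is impossible. The remaining non-Weyl groups [ST] are excluded by the maximal orders of finite subgroups of $GL_N(\mathbb Z)$ (see [GL]):

| $N$ | groups | orders of $G/Z(G)$ | maximal order |
|---|---|---|---|
| 3 | $G_{23},\dots,G_{27}$ | 60, 168, 216, 216, 360 | 48 |
| 4 | $G_{29},\dots,G_{32}$ | 1920, 7200, 11520, 25920 | 1152 |
| 5 | $G_{33}$ | 25920 | 3840 |
| 6 | $G_{34}$ | 6531840 | 103680 |

This proves the proposition. ∎

The proposition concerns the setting of [CY], in which a group of rank $N$ acts on an $N$-dimensional torus. It does not exclude other notions of a Sutherland model. The questions of [CY] on the extended symmetry algebra and the large-$N$ limit are not addressed here.
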